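\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{The CUE Joint Moment Problem with Real Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
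We give an exact formula for the joint moments of any number of derivatives of a CUE characteristic polynomial, with arbitrary nonnegative real exponents, on or off the unit circle. The formula is a series whose terms are derivatives of explicit finite determinants. It converges uniformly in the matrix size, so it also gives the leading coefficient on the unit circle and throughout the microscopic regime, in terms of Bessel functions.

We also determine the limiting radial distribution of the zeros of the derivative on the microscopic scale. It has a smooth density, given by a rapidly convergent series of elementary functions built from Young tableaux and Laguerre polynomials.
\end{abstract}

\section{Introduction}

Let $U$ be Haar distributed on $\mathrm{U}(N)$, with eigenvalues $u_j=e^{\ii\theta_j}$, where $\ii^2=-1$. We write
\[
\Lambda(s)=\det(I-sU^\dagger),\qquad
\mathcal{Z}(\theta)=e^{-\ii N(\theta+\pi)/2}e^{\ii\sum_j\theta_j/2}\Lambda(e^{\ii\theta}).
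\]
The \emph{joint moment problem} asks for an exact or asymptotic evaluation of
\begin{equation}\label{problem}
\E\prod_{i=0}^{l}\bigl|\Lambda^{(i)}(z)\bigr|^{h_i},\qquad z\in\mathbb{C},\quad h_0,\dots,h_l\ge0,
\end{equation}
and of its analogue for $\mathcal{Z}$. Snape \cite{Sn} obtained finite combinatorial formulas when $|z|=1$ and every exponent is an even integer. In this paper we remove both restrictions.

For fixed $N$ one can interpolate real moments from even ones, because $\Lambda^{(i)}(z)$ is bounded. This does not survive the limit $N\to\infty$. Different moments grow like different powers of $N$, and the ratios $\Lambda^{(i)}(1)/\Lambda(1)$ have only finitely many moments. We instead divide by the value of $\Lambda$ at distance $1/N$ from the circle, and damp by a Gaussian function of the logarithmic derivative there. The resulting variables are bounded \emph{uniformly in $N$}, and their integer moments can be computed from determinants.

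\subsection{Main results}

Bold letters denote vectors indexed by $0,\dots,l$, with $|\bn|=\sum_in_i$ and $\binom{\bs}{\bn}=\prod_i\binom{s_i}{n_i}$. The symbol $(x)_n$ is the rising factorial. For $k>-1/2$, Keating and Snaith \cite{KS} proved
\begin{equation}\label{KS}
|\Lambda|_N(k):=\E|\Lambda(1)|^{2k}=\prod_{j=1}^N\frac{\Gamma(j)\Gamma(j+2k)}{\Gamma(j+k)^2}\sim\frac{G(k+1)^2}{G(2k+1)}N^{k^2},
\end{equation}
where $G$ is the Barnes function. We work with
\[
F(x)=e^{x/2}\Lambda(e^{-x/N}).
\]
For $a\in\mathbb{R}$, the chain rule gives
\begin{equation}\label{chain}
|\mathcal{Z}^{(d)}(0)|=N^d|F^{(d)}(0)|,\qquad
|\Lambda^{(d)}(e^{-a/N})|=N^de^{da/N-a/2}\Bigl|\prod_{j=0}^{d-1}\Bigl(\frac12-\frac jN-\partial\Bigr)F(a)\Bigr|.
\end{equation}

\begin{definition}\label{def1}
For $1\le i\le l$, let $a_i\in\mathbb{R}$, and let $P_i(t)$ be either $t^{d_i}$ or $\prod_{j<d_i}(\frac12-\frac jN-t)$, where $0\le d_i\le N$. Put $P_0=1$, $a_0=0$ and $f_i=P_i(\partial)F(a_i)$, so that $f_0=\Lambda(1)$. For real $k>-1/2$ and $h_1,\dots,h_l\ge0$ with $h:=\sum_{i\ge1}h_i<2k+1$, define
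\[
\mathcal{J}_N=\E\Bigl[|\Lambda(1)|^{2k}\prod_{i=1}^l\Bigl|\frac{f_i}{\Lambda(1)}\Bigr|^{h_i}\Bigr].
\]
\end{definition}

Taking every $a_i=0$ gives the absolute joint moments of $\Lambda$ and $\mathcal{Z}$ on the unit circle. The exponent $2k-h$ of $|\Lambda(1)|$ may be any number above the integrability threshold $-1$. Taking $2k=h$ and every $a_i=-N\log|z|$ gives \eqref{problem} for any $z\neq0$, by \eqref{chain} and rotation invariance.

Our formula is built from one kernel. For $x\in\mathbb{C}$ and $\Re y>0$, put $\xi=e^{-x/N}$, $\eta=e^{-y/N}$ and $A_b(\xi)={}_2F_1(-N,b;2k+1;1-\xi)$, and set
\begin{align}
\rho_N(x,y)&=e^{(x-y)/2}\frac{(2k+1)_N}{(k+1)_N}\Bigl[A_k(\xi)\,{}_2F_1(-k,N+1;N+k+1;\eta)\notag\\
&\hspace{8em}+\frac{k\eta\,A_{k+1}(\xi)}{N+k+1}\,{}_2F_1(1-k,N+1;N+k+2;\eta)\Bigr],\label{rhoN}\\
\rho_\infty(x,y)&=\tfrac12x^{\frac12-k}y^{\frac12+k}\Bigl[I_{k-\frac12}\bigl(\tfrac x2\bigr)K_{k+\frac12}\bigl(\tfrac y2\bigr)+I_{k+\frac12}\bigl(\tfrac x2\bigr)K_{k-\frac12}\bigl(\tfrac y2\bigr)\Bigr],\label{rhoinf}
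\end{align}
where $I_\nu$ and $K_\nu$ are the modified Bessel functions. We write $[t]=2N\sinh(t/2N)$. When $N=\infty$, we take $[t]=t$ and put $1/N=0$ in the polynomials $P_i$.

\begin{definition}\label{def2}
For $N\in\mathbb{N}\cup\{\infty\}$, let
\[
g_q(x)=\partial_y^q\frac{\rho_N(x,y)}{[x-y]}\Big|_{y=1},\qquad
g_q^\circ(x)=\partial_y^q\frac{1}{[x-y]}\Big|_{y=1},
\]
and form the ratio of $2n\times2n$ determinants
\[
\Psi_{N,n}(x_1,\dots,x_{2n})=\frac{\det\bigl(g_q(x_p)\ \big|\ g_q(-x_p)\bigr)_{1\le p\le2n,\,0\le q<n}}{\det\bigl(g^\circ_q(x_p)\ \big|\ g^\circ_q(-x_p)\bigr)_{1\le p\le2n,\,0\le q<n}},\qquad\Psi_{N,0}=1.
\]
We shall see that it extends to an entire function. Given $\bm\in\mathbb{N}_0^{l+1}$ and $j\in\mathbb{N}_0$, put $n=|\bm|+j$. Let $(Q_p,b_p)_{p=1}^n$ be a list containing $m_i$ copies of $(P_i,a_i)$ for each $i$, and $j$ copies of $(t,1)$. Define
\[
\mathcal{R}_N(\bm,j)=\prod_{p=1}^nQ_p(\partial_{x_p})Q_p(\partial_{x'_p})\,\Psi_{N,n}(x_1,-x_1',\dots,x_n,-x_n')\Big|_{x_p=x'_p=b_p}.
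\]
\end{definition}

Finally, put $d=\max_id_i$ and fix any constant
\[
\kappa\ge d!^2\exp\bigl(2+\cosh^2(1+\max_i|a_i|)\bigr).
\]
The terms $\mathcal{R}_N(\bm,j)$ do not depend on $h_1,\dots,h_l$. These exponents enter our first main result only through binomial coefficients.

\begin{maintheorem}\label{thmA}
Let $\bs=\frac12(-h,h_1,\dots,h_l)$. Then $\mathcal{J}_N=|\Lambda|_N(k)\,\mathcal{S}_N$, where
\begin{equation}\label{main}
\mathcal{S}_N=\sum_{\bn\in\mathbb{N}_0^{l+1}}\binom{\bs}{\bn}\sum_{\bm\le\bn}\binom{\bn}{\bm}\frac{(-1)^{|\bn|-|\bm|}}{\kappa^{|\bm|}}\sum_{j=0}^\infty\frac{(-|\bm|)^j}{j!}\mathcal{R}_N(\bm,j).
\end{equation}
The inner series converges absolutely, and so does the resulting series over $\bn$. There is $\delta>0$ such that restricting to $\max_in_i\le M$ changes $\mathcal{S}_N$ by $O(M^{-\delta})$, uniformly in $N$ and for $a_i$ in bounded sets (with $\kappa$ fixed).
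\end{maintheorem}

\begin{maincorollary}\label{corA}
The series \eqref{main} also converges for $N=\infty$. Its sum satisfies $0<\mathcal{S}_\infty<\infty$ and, locally uniformly in the $a_i$,
\[
\lim_{N\to\infty}\frac{\mathcal{J}_N}{N^{k^2}}=\frac{G(k+1)^2}{G(2k+1)}\,\mathcal{S}_\infty .
\]
\end{maincorollary}

Thus, if $-N\log|z|\to a\in\mathbb{R}$ and $2k=\sum_ih_i$, the moment \eqref{problem} is asymptotic to
\[
e^{-ka}\frac{G(k+1)^2}{G(2k+1)}\,\mathcal{S}_\infty\,N^{k^2+\sum_iih_i},
\]
where $\mathcal{S}_\infty$ is formed from the polynomials $(\frac12-t)^i$, $0\le i\le l$, at the point $a$. The other regimes are simpler. Together with the next proposition, Corollary \ref{corA} gives the asymptotics of \eqref{problem} along any sequence $z=z_N$, after passing to a subsequence.

\begin{proposition}\label{other}
Let $2k=\sum_ih_i$, $H=\sum_iih_i$ and $r=|z_N|$.
\begin{itemize}
\item[i)] If $N(1-r)\to\infty$ and $r\to r_*\in[0,1]$, then \eqref{problem} is asymptotic to
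\[
\frac{\E\prod_i|\Phi^{(i)}(0)|^{h_i}}{(1-r^2)^{k^2+H}},\qquad
\Phi(t)=(1-r_*t)^{-k}\exp\sum_{m\ge1}\frac{\mathcal{N}_m}{\sqrt m}\Bigl(\frac{t}{1-r_*t}\Bigr)^m,
\]
where the $\mathcal{N}_m$ are independent standard complex Gaussians.
\item[ii)] If $N(r-1)\to\infty$, then \eqref{problem} is asymptotic to $N^Hr^{2kN-H}(1-r^{-2})^{-k^2}$.
\end{itemize}
\end{proposition}

\begin{remark}
The series \eqref{main} is not a closed form, and we prove only a power rate of convergence for it. For even exponents the finite sums of \cite{Sn,GMS} are more efficient. We do not treat negative powers of the derivatives.
\end{remark}

Our second main result concerns the zeros of $\Lambda'$. We write partitions in Frobenius notation $\mu=(\alpha|\beta)$, where $\alpha_i=\mu_i-i$ and $\beta_i=\mu'_i-i$ are the arms and legs of the diagonal boxes. Let $f^\mu$ be the number of standard Young tableaux of shape $\mu$, and let $L_n$ be the Laguerre polynomials. For $c>0$, set $M_0=1$ and
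\begin{align}
M_n(c)&=\sum_{\substack{\mu=(\alpha|\beta)\,\vdash n\\ \nu=(\alpha|\beta')\,\vdash n}}f^\mu f^\nu\det\Bigl(\int_0^cL_{\beta_i}(t)L_{\beta'_j}(t)e^{-t}\dd t\Bigr)_{i,j},\label{Mn}\\
\mathcal{L}_n(c)&=\sum_{j=0}^n\binom nj\frac{(-1)^j}{j!}M_j(c).\notag
\end{align}
The first sum is over pairs of partitions of $n$ with the same arms. Each $\mathcal{L}_n$ is a polynomial in $c$ and $e^{-c}$. For example,
\[
\mathcal{L}_1=e^{-c},\qquad\mathcal{L}_2=\Bigl(1-\frac{c^2}2\Bigr)e^{-c},\qquad\mathcal{L}_3=\Bigl(1-\frac{c^2}2-\frac{c^3}6+\frac{c^4}{24}\Bigr)e^{-c}.
\]

\begin{maintheorem}\label{thmB}
For every $c>0$,
\[
\lim_{N\to\infty}\frac1N\,\E\,\#\bigl\{z:\Lambda'(z)=0,\ |z|^2<e^{-c/N}\bigr\}=\frac2c+\sum_{n\ge1}\frac{\mathcal{L}_n'(c)}{n}.
\]
For all $j$ and $A$, we have $\mathcal{L}_n^{(j)}(c)=O(n^{-A})$, locally uniformly in $c>0$. Hence the limiting distribution of $-2N\log|z|$ over the zeros has, on $(0,\infty)$, the smooth density
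\[
\frac2{c^2}-\sum_{n\ge1}\frac{\mathcal{L}_n''(c)}{n}.
\]
\end{maintheorem}

The proof also gives all real moments of the logarithmic derivative.

\begin{maincorollary}\label{corB}
For $|z|^2=e^{-c/N}$ and every real $s\ge0$,
\[
\lim_{N\to\infty}\E\Bigl|\frac{\Lambda'(z)}{N\Lambda(z)}\Bigr|^{2s}=\frac{\Gamma(s+1)}{c^{2s}}\sum_{n\ge0}(-1)^n\binom sn\mathcal{L}_n(c).
\]
\end{maincorollary}

\subsection{Broader motivation}

The radial distribution of the zeros of $\Lambda'$ is the random matrix model for the horizontal distribution of the zeros of $\zeta'$. Mezzadri \cite{Me} studied its microscopic limit, found its tail and conjectured its behaviour near the circle. That conjecture was proved by Due\~nez et al.\ \cite{Du}. A question of Conrey, recorded in \cite{SW}, asks whether the distribution can be obtained from non-integer moments through Jensen's formula. Simm and Wei \cite{SW} carried this out at a macroscopic distance from the circle. On the microscopic scale, both the non-integer moments and the distribution are listed as open in \cite{Sn}. Corollary \ref{corA} and Theorem \ref{thmB} supply them, the latter by the route through Jensen's formula.

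\subsection{History of the problem}

For even exponents on the unit circle, the problem goes back to Hughes \cite{Hu}. Formulas were given by Conrey, Rubinstein and Snaith \cite{CRS} and Dehaye \cite{De} for the first derivative, and by Keating and Wei \cite{KW} and Snape \cite{Sn}, among others, for higher derivatives.

For the first derivative on the circle, much is known beyond even exponents. Winn \cite{Wi} treated odd exponents. Assiotis, Keating and Warren \cite{AKW} proved convergence for real exponents. Explicit formulas for integer $k$ appear in \cite{ABGS}, and Bothner and Wei \cite{BW1,BW2} gave Painlev\'e representations for real $k$.

The closest result to Corollary \ref{corA} is due to Assiotis, Gunes, Keating and Wei \cite{AGKW}; see also \cite{BW2}. They proved convergence on the unit circle for any number of derivatives and all positive real exponents. Their coefficient is an expectation over the Hua--Pickrell point process, which they evaluate when the exponents of the derivatives are even. We know of no earlier evaluation, for finite $N$ or in the limit, with a general real exponent on a derivative of order at least two.

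\subsubsection{Other regimes}

In the microscopic regime, even exponents were treated by Simm and Wei \cite{SW} for the first derivative, and by Grover, Mezzadri and Simm \cite{GMS} in general; see also \cite{AAKP}. Proposition \ref{other} extends the global and mesoscopic results of \cite{SW,GMS} to higher derivatives with real exponents, using a Gaussian comparison as in \cite{SW}. Integer moments of the logarithmic derivative are known in other forms \cite{CS,CNN}, and Ge \cite{Ge} found the asymptotics of its real moments as $c\to0$.

\subsection{Background on symmetric functions}

We use Schur orthogonality, the Cauchy identity and Giambelli's formula $s_{(\alpha|\beta)}=\det(s_{(\alpha_i|\beta_j)})$. If $\mathcal{H}(u)$ is the generating function of the complete symmetric functions, then
\begin{equation}\label{hooks}
\sum_{p,q\ge0}s_{(p|q)}u^p(-u')^q=\frac{\mathcal{H}(u)/\mathcal{H}(u')-1}{u-u'};
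\end{equation}
see \cite[Section I.3]{Mac}. For an exponentially decaying sequence $\gamma$, put
\[
T_\gamma=2\Re\sum_{m\ge1}\gamma_m\overline{\operatorname{Tr}U^m},\qquad\|\gamma\|^2=\sum_{m\ge1}m|\gamma_m|^2 .
\]
The next lemma is a known form of the strong Szeg\H{o} theorem. The argument is that of \cite{BD}.

\begin{lemma}\label{szego}
We have $1-N^{-1}\sum_mm^2|\gamma_m|^2\le e^{-\|\gamma\|^2}\,\E e^{T_\gamma}\le1$.
\end{lemma}
\begin{proof}
Expand $\exp\sum_m\bar\gamma_m\operatorname{Tr}U^m=\sum_\lambda\sigma_\lambda s_\lambda(U)$, where $\sigma_\lambda$ is the Schur function specialised at the power sums $m\bar\gamma_m$. By orthogonality, $\E e^{T_\gamma}=\sum_{\ell(\lambda)\le N}|\sigma_\lambda|^2$. The Cauchy identity gives $\sum_\lambda t^{|\lambda|}|\sigma_\lambda|^2=\exp\sum_mm|\gamma_m|^2t^m$. Setting $t=1$ proves the upper bound. The omitted partitions have $|\lambda|>N$, so differentiating at $t=1$ and applying Markov's inequality proves the lower bound.
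\end{proof}

\section{The joint moment problem and ratios of characteristic polynomials}

Let $\E_k$ denote expectation for the probability measure $|\Lambda(1)|^{2k}\dd U/|\Lambda|_N(k)$. We set
\[
w(x)=\frac{F'(x)}{F(x)},\qquad W=w(1),\qquad V=|W|^2,\qquad X_i=\Bigl|\frac{f_i}{F(1)}\Bigr|^2\quad(0\le i\le l).
\]
We first identify $\mathcal{R}_N(\bm,j)$ with an integer moment of these variables. We then prove three estimates that are uniform in $N$, from which Theorem \ref{thmA} follows.

Up to a factor of modulus one that does not depend on $x$,
\begin{equation}\label{sinh}
F(x)=\prod_{j=1}^N2\sinh\Bigl(\frac{x}{2N}+\frac{\ii\theta_j}{2}\Bigr).
\end{equation}
Hence $\overline{F(x)/F(y)}=F(-\bar x)/F(-\bar y)$, and $\Re w(x)$ has the sign of $\Re x$. Constants $C$ never depend on $N$.

\subsection{Computing $\mathcal{R}_N(\bm,j)$}

Let $\mathrm{d}\omega=|1-u|^{2k}\dd\theta/2\pi$, where $u=e^{\ii\theta}$. Let $\phi_j$ be its orthonormal polynomials, and put $\mathcal{K}(\xi,u)=\sum_{j<N}\phi_j(\xi)\overline{\phi_j(u)}$. Under $\E_k$, the eigenvalues have density $|\det(\phi_{j-1}(u_i))|^2/N!$ with respect to $\omega^{\otimes N}$.

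The following identity is due to Fyodorov and Strahov \cite{FS} and to Borodin, Olshanski and Strahov \cite{BOS}; see \cite{CNN} for the CUE. We include a proof for our weight.

\begin{lemma}\label{ratio}
Let $R(\xi,\eta)=\E_k[\Lambda(\xi)/\Lambda(\eta)]$. If $|\eta_q|\ne1$ and $\xi_p\ne\eta_q$ for all $p,q\le M$, then
\[
\det\Bigl(\frac1{\xi_p-\eta_q}\Bigr)\,\E_k\prod_{p=1}^M\frac{\Lambda(\xi_p)}{\Lambda(\eta_p)}=\det\Bigl(\frac{R(\xi_p,\eta_q)}{\xi_p-\eta_q}\Bigr).
\]
Moreover, $R(\xi,\eta)=\int\mathcal{K}(\xi,u)\frac{u-\xi}{u-\eta}\dd\omega(u)$.
\end{lemma}
\begin{proof}
Consider the determinant of order $M+N$ with rows
\[
\Bigl(\frac1{t-\eta_1},\dots,\frac1{t-\eta_M},\phi_0(t),\dots,\phi_{N-1}(t)\Bigr),\qquad t=\xi_1,\dots,\xi_M,u_1,\dots,u_N .
\]
From column $q\le M$, subtract $(1-\Lambda(t)/\Lambda(\eta_q))/(t-\eta_q)$, which is a polynomial in $t$ of degree less than $N$. The new column vanishes at every $u_i$, so the determinant equals
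\[
\det\Bigl(\frac1{\xi_p-\eta_q}\Bigr)\prod_p\frac{\Lambda(\xi_p)}{\Lambda(\eta_p)}\cdot\det(\phi_{j-1}(u_i)).
\]
Multiply by $\overline{\det(\phi_{j-1}(u_i))}/N!$ and integrate. In the original determinant, Andr\'eief's identity replaces the last $N$ rows by inner products with $\phi_0,\dots,\phi_{N-1}$. The lower right block becomes the identity, and its Schur complement has entries
\[
\frac1{\xi_p-\eta_q}-\int\frac{\mathcal{K}(\xi_p,u)}{u-\eta_q}\dd\omega(u).
\]
The case $M=1$ identifies these with $R(\xi_p,\eta_q)/(\xi_p-\eta_q)$. The formula for $R$ follows because $\int\mathcal{K}(\xi,u)\dd\omega(u)=1$.
\end{proof}

\begin{lemma}\label{kernel}
For $\Re y>0$, we have $\E_k[F(x)/F(y)]=\E_k[F(-x)/F(-y)]=\rho_N(x,y)$. Moreover, $\rho_N\to\rho_\infty$ locally uniformly.
\end{lemma}
\begin{proof}
The first equality follows from \eqref{sinh} and the symmetry $\theta_j\mapsto-\theta_j$. For $m\in\mathbb{Z}$, Cauchy's beta integral gives
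\[
\int u^m(1-u)^j\dd\omega=\frac{(-1)^m\Gamma(2k+j+1)}{\Gamma(k+j+1+m)\Gamma(k+1-m)}.
\]
Summing over $j$ by the Chu--Vandermonde identity, we obtain
\begin{equation}\label{CV}
\int u^mA_b(u)\dd\omega=\frac{(-1)^m\Gamma(2k+1)\,(k+1+m-b)_N}{\Gamma(k+1+m+N)\Gamma(k+1-m)}.
\end{equation}
Thus $A_{k+1}$ is orthogonal to $1,\dots,u^{N-1}$, and $A_k$ is orthogonal to $u,\dots,u^N$. The leading coefficient of $A_{k+1}$ and the value $A_k(0)$ both equal $(k+1)_N/(2k+1)_N$. Hence $A_{k+1}=\sigma\phi_N$ and $A_k=\sigma\phi_N^*$, where $\phi_N^*$ is the reversed polynomial and
\[
\sigma^2=A_k(0)\int A_k\dd\omega=\frac{\Gamma(2k+1)\,N!}{\Gamma(k+1)^2(2k+1)_N}.
\]
By Lemma \ref{ratio} and the Christoffel--Darboux formula,
\[
R(\xi,\eta)=\frac1{\sigma^2}\int\frac{A_k(\xi)\overline{A_k(u)}-A_{k+1}(\xi)\overline{A_{k+1}(u)}}{1-\eta\bar u}\dd\omega(u).
\]
Expanding in powers of $\eta$ and using \eqref{CV} gives \eqref{rhoN}.

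To take the limit, insert Euler's integral for the two functions of $\eta$ in \eqref{rhoN}, and integrate the first by parts. This is valid for $k>0$, and the result extends to $k>-1/2$ by analyticity. With the integration variable written as $e^{-\tau/N}$, and with $\langle t\rangle=N(1-e^{-t/N})$, it reads
\[
\rho_N(x,y)=\frac{(2k+1)_N}{N!\,N^{2k}}e^{(x-y)/2}\int_0^\infty e^{-\tau}\langle\tau\rangle^k\langle\tau+y\rangle^k\Bigl[A_k(\xi)+\frac{k\,(A_{k+1}(\xi)-A_k(\xi))}{N(e^{(\tau+y)/N}-1)}\Bigr]\dd\tau .
\]
The first factor tends to $1/\Gamma(2k+1)$, and $A_b(\xi)\to{}_1F_1(b;2k+1;-x)$ locally uniformly. Since $1-e^{-\Re t}\le|\langle t\rangle|\le|t|$ for $\Re t>0$, dominated convergence applies. The limit equals \eqref{rhoinf} by the duplication formula, the standard identities
\begin{align*}
e^{x/2}\,{}_1F_1\bigl(k+\tfrac12\mp\tfrac12;2k+1;-x\bigr)&=\Gamma(k+\tfrac12)\bigl(\tfrac x4\bigr)^{\frac12-k}\bigl(I_{k-\frac12}(\tfrac x2)\pm I_{k+\frac12}(\tfrac x2)\bigr),\\
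e^{-y/2}\int_0^\infty e^{-\tau}\tau^k(\tau+y)^k\dd\tau&=\pi^{-1/2}\Gamma(k+1)\,y^{k+\frac12}K_{k+\frac12}(\tfrac y2),
\end{align*}
and the derivative of the second identity in $y$.
\end{proof}

\begin{proposition}\label{terms}
We have $\mathcal{R}_N(\bm,j)=\E_k\bigl[V^j\prod_iX_i^{m_i}\bigr]$. Moreover, $\mathcal{R}_N(\bm,j)\to\mathcal{R}_\infty(\bm,j)$, locally uniformly in the $a_i$.
\end{proposition}
\begin{proof}
Put $\xi_p=e^{-x_p/N}$ and $\eta_q=e^{-y_q/N}$ in Lemma \ref{ratio}, with $M=2n$. After cancelling row and column factors, we find
\[
\det\Bigl(\frac1{[x_p-y_q]}\Bigr)\,\E_k\prod_{p=1}^{2n}\frac{F(x_p)}{F(y_p)}=\det\Bigl(\frac{\E_k[F(x_p)/F(y_q)]}{[x_p-y_q]}\Bigr).
\]
Let $n$ of the $y_q$ tend to $1$ and the others to $-1$, dividing by the two corresponding Vandermonde determinants. Lemma \ref{kernel} gives
\begin{equation}\label{Psi}
\Psi_{N,n}(x_1,\dots,x_{2n})=\E_k\frac{F(x_1)\cdots F(x_{2n})}{F(1)^nF(-1)^n}.
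\end{equation}
The denominator of $\Psi_{N,n}$ is a confluent Cauchy determinant. It is finite and nonzero when $x_1,\dots,x_{2n},1,-1$ are distinct modulo $2\pi\ii N$, or simply distinct if $N=\infty$. For real $b$ and a real polynomial $Q$,
\[
\Bigl|\frac{Q(\partial)F(b)}{F(1)}\Bigr|^2=Q(\partial_x)Q(\partial_{x'})\frac{F(x)F(-x')}{F(1)F(-1)}\Big|_{x=x'=b},
\]
which proves the first claim.

By Lemma \ref{kernel}, $\Psi_{N,n}\to\Psi_{\infty,n}$ uniformly near the torus $|x_p|=B+p$, for any $B>1$. The functions $\Psi_{N,n}$ are entire by \eqref{Psi}. By the maximum principle they converge, with all derivatives, inside the torus. So $\Psi_{\infty,n}$ is entire and the second claim follows.
\end{proof}

\subsection{Uniform estimates}

Write $D(\theta)=\cosh(1/N)-\cos\theta$. The first estimate is deterministic. It shows that the single number $W$ controls $F/F(1)$ on a whole strip.

\begin{lemma}\label{point}
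If $|\Im x|\le1$, then $|F(x)/F(1)|^2\le\exp(V+1+\cosh^2(\Re x))$. Consequently $X_i\le\kappa e^V$ for $0\le i\le l$.
\end{lemma}
\begin{proof}
Let $x=\alpha+\ii\beta$. By \eqref{sinh},
\[
W=\frac1{2N}\sum_j\frac{\sinh(1/N)-\ii\sin\theta_j}{D(\theta_j)},
\]
and $|F(x)/F(1)|^2$ is the product over $j$ of the nonnegative numbers
\[
\cos\frac\beta N+\frac{\cosh(\alpha/N)-\cos(\beta/N)\cosh(1/N)}{D(\theta_j)}+\frac{\sin(\beta/N)\sin\theta_j}{D(\theta_j)}.
\]
The numerator of the middle term is at most $\cosh(\alpha/N)-1+1/(2N^2)\le N^{-2}\cosh\alpha$. Applying $t\le e^{t-1}$ to each factor gives
\[
|F(x)/F(1)|^2\le\exp\bigl(2\cosh\alpha\,\Re W+2|\Im W|\bigr)\le\exp(V+\cosh^2\alpha+1).
\]
The coefficients of $P_i$ are bounded in modulus by those of $(t+\frac12)^{d_i}$. Cauchy's estimates therefore give $|f_i|\le e^{1/2}d_i!\max_{|x-a_i|=1}|F(x)|$, which proves the second claim.
\end{proof}

\begin{lemma}\label{neg}
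We have $X_0\le1$, and $\E_kX_0^{-b}\le C$ whenever $0\le b<k+\frac12$.
\end{lemma}
\begin{proof}
We have $1/X_0=\prod_jg(\theta_j)$, where $g(\theta)=D(\theta)/(1-\cos\theta)$. On $[-\pi,\pi]$, the function $g-1$ is positive and comparable to $(N\theta)^{-2}$. By Andr\'eief's identity and the inequality $\det B\le e^{\operatorname{Tr}(B-I)}$ for positive semidefinite $B$,
\begin{equation}\label{trace}
\E_kX_0^{-b}\le\exp\int(g^b-1)\,\mathcal{K}(u,u)\dd\omega(u).
\end{equation}

Now $\mathcal{K}(u,u)$ is the maximum of $|p(u)|^2$ over polynomials of degree less than $N$ and norm one in $L^2(\omega)$. Reflecting zeros in the circle, we may assume that $p$ has none in the open disc. Let $r=e^{-1/N}$. Since $|u-v|\le|ru-v|/r$ for $|v|\ge1$, we get $|p(u)|\le e|p(ru)|$. The function $p(s)(1-s)^k$ has norm one in the Hardy space $H^2$, so $|p(ru)|^2|1-ru|^{2k}\le(1-r^2)^{-1}$. As $|1-ru|^2=rg(\theta)|1-u|^2$, it follows that
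\[
\mathcal{K}(u,u)|1-u|^{2k}\le CNg(\theta)^{-k}.
\]
In the variable $t=N\theta$, the integrand in \eqref{trace} is thus $O(|t|^{2k-2b})$ for $|t|\le1$ and $O(t^{-2})$ for $|t|\ge1$. Both bounds are integrable.
\end{proof}

It is convenient to use also the finite measure $\Q=|F(1)|^{2k}\dd U/|\Lambda|_N(k)$. We have $\E_k[Y]=\Q[X_0^kY]$. By Lemma \ref{neg}, $\Q[X_0^{kp}]=\E_kX_0^{k(p-1)}$ is bounded for $p>1$ close to $1$. So H\"older's inequality gives $q>1$ such that
\begin{equation}\label{holder}
\E_k[Y]\le C\,\Q[Y^q]^{1/q}\qquad\text{for all }Y\ge0.
\end{equation}

\begin{lemma}\label{expo}
For every $t>0$, both $\Q[e^{tV}]$ and $\E_k[e^{tV}]$ are bounded uniformly in $N$. Moreover, for $L\ge1$,
\[
\Q\bigl(|F(L)|<e^{L/4}|F(1)|\bigr)\le CL^{|k|+1}e^{-L/4}.
\]
\end{lemma}
\begin{proof}
We have $|F(1)|^{2k}=\exp(k+kT_{\gamma^0})$, where $\gamma^0_m=-e^{-m/N}/m$ and $\|\gamma^0\|^2=\log N+O(1)$. Lemma \ref{szego} and \eqref{KS} give
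\begin{equation}\label{tilt}
\Q[e^{T_\gamma}]\le C\exp\Bigl(2|k|\sum_m|\gamma_m|+\|\gamma\|^2\Bigr).
\end{equation}
We apply this to two kinds of statistic. First, for $M\ge1$, the real and imaginary parts of $w(M)-\frac12$ have the form $T_\gamma$ with $|\gamma_m|=e^{-mM/N}/2N$. Here
\[
\sum_m|\gamma_m|\le\frac1{2M},\qquad\|\gamma\|^2\le\frac1{16M^2}.
\]
Second, $\log|F(L)/F(1)|=\frac{L-1}2+T_\gamma$ with $\gamma_m=(e^{-m/N}-e^{-mL/N})/2m$. Here
\[
\sum_m|\gamma_m|\le\tfrac12\log L,\qquad\|\gamma\|^2\le\tfrac14\log L .
\]
Applying \eqref{tilt} to $-\gamma$, with Markov's inequality, proves the last claim of the lemma.

The function $w$ maps the right half-plane into itself. The Schwarz--Pick lemma gives $|w'(x)|\le\Re w(x)/x$ for $x>0$. Hence, for $x\ge1$, we have $\Re W/x\le\Re w(x)\le x\Re W$ and $|w'(x)|\le\Re W$. Integrating these inequalities, we obtain
\[
|W|\le|w(M)|+M\Re W\le|w(M)|+\frac{M}{\log L}\log\Bigl|\frac{F(L)}{F(1)}\Bigr|.
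\]
Choose $\log L=M^4$. Then $|W|\le C_M+|T_1|+|T_2|+|T_3|$, where each $T_i$ is some $T_\gamma$ with $\|\gamma\|^2\le1/(4M^2)$ and $\sum_m|\gamma_m|\le C_M$. Write $e^{\lambda T_i^2}$ as the average of $e^{\sqrt{2\lambda}\,\mathcal{N}T_i}$ over a standard real Gaussian $\mathcal{N}$. Then \eqref{tilt} shows that $\Q[e^{\lambda T_i^2}]$ is bounded for $\lambda<M^2$. Since $e^{tV}\le C_{M,t}\sum_ie^{12tT_i^2}$, taking $M^2>12t$ bounds $\Q[e^{tV}]$. The bound for $\E_k$ follows from \eqref{holder}.
\end{proof}

\subsection{Proof of Theorem \ref{thmA} and Corollary \ref{corA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume that $h>0$. Put $Y_i=X_ie^{-V}/\kappa$. By Lemma \ref{point}, $0\le Y_i\le1$. Since $\sum_is_i=0$,
\[
\frac{\mathcal{J}_N}{|\Lambda|_N(k)}=\E_k\prod_{i=0}^lY_i^{s_i}.
\]
We expand each factor as $Y_i^{s_i}=\sum_n\binom{s_i}{n}(Y_i-1)^n$. Choose $0<\delta<k+\frac12-\frac h2$ with $\delta\le s_i$ whenever $s_i>0$.

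For $i\ge1$, the series $\sum_n|\binom{s_i}n|$ converges, and its tail beyond $M$ is $O(M^{-\delta})$. For $i=0$, all the terms are nonnegative. Since $|\binom{s_0}{n}|\le Cn^{-\delta}|\binom{s_0-\delta}n|$ for $n\ge1$, the tail beyond $M$ is at most $CM^{-\delta}Y_0^{s_0-\delta}$. Therefore
\[
\sum_{\max_in_i>M}\Bigl|\binom{\bs}{\bn}\Bigr|\,\E_k\prod_i(1-Y_i)^{n_i}\le CM^{-\delta}\,\E_k\bigl[X_0^{-h/2-\delta}e^{(h/2+\delta)V}\bigr].
\]
The last expectation is bounded uniformly in $N$, by H\"older's inequality and Lemmas \ref{neg} and \ref{expo}. So we may integrate term by term, with the stated truncation error.

It remains to evaluate the terms. We have
\[
\E_k\prod_i(Y_i-1)^{n_i}=\sum_{\bm\le\bn}\binom{\bn}{\bm}\frac{(-1)^{|\bn|-|\bm|}}{\kappa^{|\bm|}}\,\E_k\Bigl[e^{-|\bm|V}\prod_iX_i^{m_i}\Bigr].
\]
By Proposition \ref{terms} and Lemmas \ref{point} and \ref{expo}, for every $t>0$,
\begin{equation}\label{dom}
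0\le\mathcal{R}_N(\bm,j)\le\kappa^{|\bm|}\,\E_k[V^je^{|\bm|V}]\le C_{\bm,t}\,j!\,t^{-j}.
\end{equation}
Hence $e^{-|\bm|V}$ may be expanded in its Taylor series, which gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
By \eqref{dom} and Proposition \ref{terms}, each inner series in \eqref{main} converges to its counterpart with $N=\infty$. The uniform tail bound then shows that $\mathcal{S}_\infty$ converges and that $\mathcal{S}_N\to\mathcal{S}_\infty$, locally uniformly in the $a_i$. Together with \eqref{KS}, this gives the limit.

We now prove positivity. Taking $Y=1$ in \eqref{holder} shows that the mass of $\Q$ is bounded below. By Lemma \ref{expo}, there are $v$ and $\epsilon>0$ such that, for all large $L$ and all $N$, the event
\[
\mathcal{E}=\{V\le v,\ |F(L)|\ge e^{L/4}|F(1)|\}
\]
satisfies $\Q(\mathcal{E})\ge\epsilon$. Put $\tilde F=F/F(1)$. By the rotation invariance of Haar measure,
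\[
\mathcal{S}_N=\Q\Bigl[\,2\int_0^{1/2}|\tilde F(\ii t)|^{2k-h}\prod_{i=1}^l|P_i(\partial)\tilde F(a_i+\ii t)|^{h_i}\dd t\Bigr].
\]
Suppose that $\mathcal{S}_\infty=0$. Then there are matrices $U_N\in\mathcal{E}$ for which the inner integral tends to zero. By Lemma \ref{point} and Montel's theorem, a subsequence of the corresponding $\tilde F$ converges on the strip $|\Im x|<1$ to an analytic function $F_\infty$. It satisfies $|F_\infty(-L)|=|F_\infty(L)|\ge e^{L/4}$.

Fatou's lemma forces $P_i(\partial)F_\infty\equiv0$ for some $i$, where now $P_i$ is $t^{d_i}$ or $(\frac12-t)^{d_i}$. So either $F_\infty$ or $e^{-x/2}F_\infty$ is a polynomial of degree less than $d$. By Lemma \ref{point}, its coefficients are bounded in terms of $v$. Thus $|F_\infty(-L)|\le C_vL^d$, which is a contradiction when $L$ is large.
\end{proof}

\subsection{Proof of Proposition \ref{other}}

\begin{proof}
By rotation invariance we may take $z=r$. For i), let $\beta_j$ be the coefficient of $t^j$ in $\log\Lambda(r+(1-r^2)t)$. For fixed $\zeta_1,\dots,\zeta_l\in\mathbb{C}$, the statistic $2k\log|\Lambda(r)|+2\Re\sum_{j=1}^l\zeta_j\beta_j$ equals $T_\gamma$, where
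\[
-m\gamma_m=kr^m+\sum_{j=1}^l\zeta_j(1-r^2)^j\binom mjr^{m-j}.
\]
Hence $\sum_mm^2|\gamma_m|^2=O(1/(1-r))=o(N)$. By Lemma \ref{szego}, $\E e^{T_\gamma}$ is asymptotic to its value in the model where $\log\Lambda(s)$ is replaced by $\mathcal{G}(s)=\sum_m\mathcal{N}_ms^m/\sqrt m$.

The field $\mathcal{G}$ has covariance $-\log(1-s\bar s')$. So $\mathcal{G}(r+(1-r^2)t)-\mathcal{G}(r)$ has the law of $\mathcal{G}(t/(1-rt))$. The weight $e^{2k\Re\mathcal{G}(r)}$ has mass $(1-r^2)^{-k^2}$, and it shifts this function by $-k\log(1-rt)$. Thus, under the normalised weight $|\Lambda(r)|^{2k}$, the Laplace transform of $(\beta_1,\dots,\beta_l)$ converges everywhere to that of the Taylor coefficients of $\log\Phi$. Expectations of continuous functions of polynomial growth therefore converge. Since
\[
(1-r^2)^i\frac{\Lambda^{(i)}(r)}{\Lambda(r)}=\partial_t^i\exp\Bigl(\sum_{j\ge1}\beta_jt^j\Bigr)\Big|_{t=0},
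\]
we obtain i). The constant is positive because $\Phi^{(i)}(0)\neq0$ almost surely.

For ii), let $\tilde\Lambda$ be the characteristic polynomial of $U^\dagger$. Then $|\Lambda(r)|=r^N|\tilde\Lambda(1/r)|$ and
\[
\frac{\Lambda(r(1+t/N))}{\Lambda(r)}=\Bigl(1+\frac tN\Bigr)^N\frac{\tilde\Lambda\bigl(r^{-1}(1+t/N)^{-1}\bigr)}{\tilde\Lambda(r^{-1})}.
\]
Apply the preceding argument to $\tilde\Lambda$ at $1/r$. Since $N(1-r^{-2})\to\infty$, each nonconstant Taylor coefficient of the last ratio tends to zero in every $L^p$ of the normalised weight. So $r^i\Lambda^{(i)}(r)/(N^i\Lambda(r))\to1$ in the same sense, and ii) follows.
\end{proof}

\section{Frobenius coordinates and the zeros of the derivative}

Throughout this section, $c>0$, $r=e^{-c/2N}$ and
\[
\Xi=(1-r^2)\sum_{j=1}^N\frac{u_j}{1-ru_j}=-(1-r^2)\overline{\Lambda'(r)/\Lambda(r)}.
\]
For $\zeta\in\mathbb{C}$, we have $2\Re(\zeta\bar\Xi)=T_\gamma$ with $\|\gamma\|=|\zeta|$. Averaging Lemma \ref{szego} over a complex Gaussian $\zeta$ gives
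\begin{equation}\label{subg}
\E e^{t|\Xi|^2}\le\frac1{1-t}\qquad(0\le t<1).
\end{equation}

\subsection{The even moments of the logarithmic derivative}

Let $v(u)=(u-r)/(1-ru)$. The functions
\[
\psi_b(u)=\frac{\sqrt{1-r^2}}{1-ru}\,v(u)^b=\sum_{q\ge0}O_{qb}u^q\qquad(b\ge0)
\]
are orthonormal in $H^2$. So the real matrix $O$ has orthonormal columns.

\begin{proposition}\label{even}
For every $N$ and $n\ge1$,
\[
\E|\Xi|^{2n}=\sum_{\substack{\mu=(\alpha|\beta)\,\vdash n\\ \nu=(\alpha|\beta')\,\vdash n}}f^\mu f^\nu\det\Bigl(\sum_{q<N}O_{q\beta_i}O_{q\beta'_j}\Bigr)_{i,j}.
\]
As $N\to\infty$, this tends to $M_n(c)$.
\end{proposition}
\begin{proof}
Put $\mathcal{H}(u)=e^{\tau(v(u)+r)}$, and let $\sigma_\lambda$ be the corresponding specialisation of $s_\lambda$. By the Cauchy identity,
\[
e^{\tau\Xi}=\prod_j\mathcal{H}(u_j)=\sum_\lambda\sigma_\lambda s_\lambda(U).
\]
The specialisation with generating function $e^{\tau u}$ sends $s_\mu$ to $\pi_\mu=\tau^{|\mu|}f^\mu/|\mu|!$. Since $v(u)-v(u')=(u-u')\psi_0(u)\psi_0(u')$, two applications of \eqref{hooks} give
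\[
\sum_{p,q}(-1)^q\sigma_{(p|q)}u^pu'^q=\sum_{a,b}(-1)^b\pi_{(a|b)}\psi_a(u)\psi_b(u').
\]
Now let $\lambda=(\mathbf p|\mathbf q)$. Giambelli's formula and the Cauchy--Binet formula give
\[
(-1)^{|\mathbf q|}\sigma_\lambda=\sum_{\mu=(\alpha|\beta)}(-1)^{|\beta|}\pi_\mu\det(O_{p_i\alpha_j})\det(O_{q_i\beta_j}),
\]
where $\mu$ has the same number of diagonal boxes as $\lambda$. The sum is finite at each order in $\tau$. Taking the coefficient of $\tau^n/n!$ yields the Schur expansion of $\Xi^n$.

The condition $\ell(\lambda)\le N$ is equivalent to $q_1<N$. So Schur orthogonality expresses $\E|\Xi|^{2n}$ as a sum over $\mu=(\alpha|\beta)\vdash n$, over $\nu=(\alpha'|\beta')\vdash n$, over all $\mathbf p$, and over $\mathbf q$ with $q_1<N$. By Cauchy--Binet, the sum over $\mathbf p$ is $\delta_{\alpha\alpha'}$, and the sum over $\mathbf q$ is the stated determinant. When $\alpha=\alpha'$ we have $|\beta|=|\beta'|$, so the signs cancel.

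Finally, writing $v(u)=-r^{-1}\bigl(1-\frac{1-r^2}{1-ru}\bigr)$, we find
\[
O_{qb}=\sqrt{1-r^2}\,(-r)^{-b}r^q\sum_{j=0}^b\binom bj\binom{q+j}j(r^2-1)^j .
\]
Uniformly for $q<N$, this equals $\sqrt{c/N}\,\bigl((-1)^be^{-t/2}L_b(t)+o(1)\bigr)$ with $t=cq/N$. The matrix entries are thus Riemann sums for the integrals in \eqref{Mn}, up to signs whose product is $(-1)^{|\beta|+|\beta'|}=1$.
\end{proof}

In particular, $\mathcal{L}_n(c)=\lim_{N\to\infty}\E L_n(|\Xi|^2)$.

\subsection{Smoothness of the limit}

\begin{lemma}\label{smooth}
Every subsequential limit in law of $\Xi$ has a density $\varphi$ on $\mathbb{C}$ such that $e^{|\xi|^2/2}\varphi(\xi)$ is a Schwartz function. Moreover, $\mathcal{L}_n^{(j)}(c)=O(n^{-A})$ for all $j$ and $A$, locally uniformly in $c$.
\end{lemma}
\begin{proof}
All bounds below are locally uniform in $c$. We have $\E e^{\ii\Re(\zeta\Xi)}=\det B$, where $B$ is the $N\times N$ Toeplitz matrix with symbol $g(\theta)=\exp(\ii\Re\,\zeta(v(e^{\ii\theta})+r))$. Since $|g|=1$,
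\[
-\log|\det B|^2\ge N-\operatorname{Tr}B^*B=\frac1{8\pi^2}\iint|g(\theta)-g(\theta')|^2\frac{\sin^2(N(\theta-\theta')/2)}{\sin^2((\theta-\theta')/2)}\dd\theta\dd\theta'.
\]
As $N\to\infty$, we have $g(t/N)\to e^{\ii f(t)}$, where $f(t)=\Re\frac{c\zeta}{c/2-\ii t}$. The ratio of squared sines is at least $N^2/2$ when $N|\theta-\theta'|\le1$. So the characteristic function $\hat\varphi$ of any limit law satisfies
\begin{equation}\label{char}
|\hat\varphi(\zeta)|^2\le\exp\Bigl(-\frac1{8\pi^2}\sum_J\Bigl(1-\Bigl|\int_Je^{\ii f(t)}\dd t\Bigr|^2\Bigr)\Bigr)
\end{equation}
for every finite family of disjoint unit intervals $J$.

For some angle $\vartheta$,
\[
f'(t)=\frac{c|\zeta|\cos(\vartheta+2\arctan(2t/c))}{c^2/4+t^2}.
\]
Let $S=|\zeta|^{1/4}$ be large. On $[S,4S]$, the argument of the cosine varies by $O(1/S)$. Its ranges on $[S,2S]$ and on $[3S,4S]$ are at least $1/(CS)$ apart. So on one of these two intervals the cosine has modulus at least $1/(CS)$, and there $|f'|\ge S/C$. The rational function $f'$ has a bounded number of intervals of monotonicity. Van der Corput's lemma therefore gives $|\int_Je^{\ii f}|\le1/2$ for each unit subinterval $J$. By \eqref{char},
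\[
|\hat\varphi(\zeta)|\le C\exp(-|\zeta|^{1/4}/C).
\]

The limit law thus has a smooth density $\varphi$ with all derivatives bounded. By \eqref{subg}, its mass on the unit disc about $\xi$ is $O(e^{-4|\xi|^2/5})$. We interpolate on that disc between this $L^1$ bound and the bound on derivatives of high order, using the Gagliardo--Nirenberg inequality. This shows that each derivative of $\varphi$ is $O(e^{-3|\xi|^2/4})$, which proves the first claim.

The function $e^{-|\xi|^2/2}L_n(|\xi|^2)$ has $L^2$ norm $\sqrt\pi$, and it is an eigenfunction of $-\Delta+|\xi|^2$ with eigenvalue $4n+2$. Its inner product with $e^{|\xi|^2/2}\varphi$ is $\mathcal{L}_n(c)$. Repeated integration by parts gives $\mathcal{L}_n(c)=O(n^{-A})$ for every $A$.

For the derivatives, note that the real and imaginary parts of $\partial_c^j\Xi$ have the form $T_\gamma$ with $\|\gamma\|\le C_j$. By Lemma \ref{szego}, all their moments are bounded. We also have the classical inequality $|L_n^{(j)}(x)|\le\binom nje^{x/2}$ for $x\ge0$ \cite[(18.14.8)]{DLMF}. The chain rule, H\"older's inequality and \eqref{subg} then give
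\[
\partial_c^j\,\E L_n(|\Xi|^2)=O(n^j),
\]
uniformly in $N$. This bound passes to $\mathcal{L}_n^{(j)}$ through finite differences. Interpolating between $\mathcal{L}_n=O(n^{-A})$ and $\mathcal{L}_n^{(2j)}=O(n^{2j})$ gives $\mathcal{L}_n^{(j)}=O(n^{j-A/2})$, with $A$ arbitrary.
\end{proof}

\begin{lemma}\label{logs}
For fixed $c$, the expectation $\E(\log|\Xi|)^2$ is bounded as $N\to\infty$.
\end{lemma}
\begin{proof}
Let $F_1=F/F(-1)$ and $F_2=(\frac12-\partial)F_1$. Then $F_2/F_1=s\Lambda'(s)/(N\Lambda(s))$ at $s=e^{-x/N}$. By Lemma \ref{point}, both functions are bounded by $Ce^{V/2}$ on the rectangle $\Omega$ given by $|\Re x|<c/2+2$ and $|\Im x|<1/2$. Also $F_1(-1)=1$ and $\Re F_2(-1)=\frac12-\Re w(-1)\ge\frac12$.

Thus $\chi=\log(Ce^{V/2}/|F_i|)$ is nonnegative and superharmonic on $\Omega$, with $\chi(-1)\le C(1+V)$. On the segment $\Sigma=c/2+\ii[-\frac14,\frac14]$, every nonnegative superharmonic function on $\Omega$ satisfies
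\[
\|\chi\|_{L^2(\Sigma)}\le C\chi(-1).
\]
Indeed, this holds for positive harmonic functions by Harnack's inequality. It holds for the Green function of $\Omega$, uniformly in the pole, by Harnack's inequality and the square integrability of the logarithm. The Riesz decomposition gives the general case.

It follows that $\|\log|F_2/F_1|\|_{L^2(\Sigma)}\le C(1+V)$. By rotation invariance, $|F_2/F_1|$ has the same law at every point of $\Sigma$. At $x=c/2$ it equals $r|\Xi|/(N(1-r^2))$. Lemma \ref{expo} with $k=0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmB} and Corollary \ref{corB}}

\begin{proof}[Proof of Theorem \ref{thmB}]
The zeros $z_1,\dots,z_{N-1}$ of $\Lambda'$ lie in the closed unit disc. Put $x_j=-2N\log|z_j|$ and
\[
J_N(c)=\frac1N\,\E\sum_j\min(c,x_j).
\]
This function is concave, and its right derivative is the quantity $N^{-1}\E\,\#\{j:x_j>c\}$ in the theorem. The leading coefficient of $\Lambda'$ has modulus $N$. So Jensen's formula and rotation invariance give
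\[
\E\log|\Lambda'(r)|^2=2\log N-J_N(c),\qquad\E\log|\Lambda(r)|=0 .
\]
Therefore
\[
J_N(c)=2\log\bigl(N(1-r^2)\bigr)-\E\log|\Xi|^2 .
\]

In $L^2(e^{-x}\dd x)$ we have the expansion $\log x=-\gamma_{\mathrm E}-\sum_{n\ge1}L_n(x)/n$, where $\gamma_{\mathrm E}$ is Euler's constant. Let $\varphi$ be as in Lemma \ref{smooth}. Since $e^{|\xi|^2/2}\varphi\in L^2(\mathbb{C})$, we may integrate this expansion against $\varphi$ term by term:
\[
\int_{\mathbb{C}}\log|\xi|^2\,\varphi(\xi)\dd^2\xi=-\gamma_{\mathrm E}-\sum_{n\ge1}\frac{\mathcal{L}_n(c)}n .
\]
The right-hand side does not depend on the subsequence. The variables $\Xi$ are tight by \eqref{subg}, and $\log|\Xi|$ is uniformly integrable by Lemma \ref{logs}. Hence
\[
\lim_{N\to\infty}J_N(c)=2\log c+\gamma_{\mathrm E}+\sum_{n\ge1}\frac{\mathcal{L}_n(c)}n .
\]
By Lemma \ref{smooth}, this limit is smooth and may be differentiated term by term. When concave functions converge pointwise to a differentiable function, their one-sided derivatives converge too. This proves the theorem.
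\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
In $L^2(e^{-x}\dd x)$ we have $x^s=\Gamma(s+1)\sum_{n\ge0}(-1)^n\binom snL_n(x)$. We integrate against $\varphi$ as above, with uniform integrability now supplied by \eqref{subg}. Since $N(1-r^2)\to c$, the result follows.
\end{proof}

\end{document}
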